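# An Inverse Problem with Neumann Data on an Arbitrary Boundary Patch and $L^{n/2}$ Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in dimension $n\ge3$ a complex potential in $L^{n/2}$ on a bounded Lipschitz domain is determined by Neumann inputs and Dirichlet measurements on any two open subsets of the boundary that meet. The exponent is optimal: uniqueness fails in $\bigcap_{s<n/2}L^s$, even with full data. It can also fail when the two sets are disjoint.

**Keywords:** Schrödinger equation, Calderón problem, local data, unbounded potentials, Carleman estimates, Green's function

## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded connected Lipschitz domain and let $q\in L^{n/2}(\Omega;\mathbb C)$. Given an open set $\Gamma_N\subset\partial\Omega$ and $g\in H^{-1/2}(\partial\Omega)$ supported in it, the forward problem is
$$(-\Delta+q)u=0\ \text{ in }\Omega,\qquad \partial_\nu u=g\ \text{ on }\partial\Omega .$$
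The inverse problem asks whether the values of all such $u$ on an open set $\Gamma_D\subset\partial\Omega$ determine $q$. It models impedance tomography [Cal80] with electrodes on only part of a body.

With full data, uniqueness is due to [SU87], and for $L^{n/2}$ potentials to Lavine and Nachman [Nac92]. For bounded potentials, partial data results were obtained in [BU02, KSU07], and with Neumann inputs in [Chu15]. They were carried over to $L^{n/2}$ by Chung and Tzou [CT20] for Dirichlet inputs and by Busch and Tzou [BT25] for Neumann inputs. In [BT25] the boundary is smooth, the two sets are neighbourhoods of $\{\pm\nu\cdot\omega\ge0\}$ for a direction $\omega$, and their complements are separated unions of graphs. In particular the two sets meet and cover $\partial\Omega$.

The problem with data on one arbitrary patch was recently solved for smooth metrics in [OAI26]. Cârstea, Feizmohammadi, Krupchyk and Uhlmann [CFKU26, Cor. 1.6] then treated bounded potentials on smooth manifolds, with Dirichlet inputs. Feizmohammadi and Krupchyk [FK26] gave another proof for smooth potentials in Euclidean domains. They expect it to extend to certain unbounded potentials, but do not pursue this.

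The goal of this paper is to combine an arbitrary patch with the critical class $L^{n/2}$, and to show that the exponent cannot be lowered. The exponent $n/2$ is known to be sharp for unique continuation [JK85, KT02]. We know of no earlier proof that it is sharp for the inverse problem.

### 1.1 Statement of Results

Put $p=\frac{2n}{n-2}$ and $p'=\frac{2n}{n+2}$. Write $B(x,r)$ for open balls, $B_r=B(0,r)$, and $P_\pm=-\Delta+q_\pm$. As in [BT25], let
$$C_q^{\Gamma_D,\Gamma_N}=\{(u|_{\Gamma_D},\partial_\nu u):\ u\in H^1(\Omega),\ \Delta u=qu\in L^{p'}(\Omega),\ \operatorname{supp}\partial_\nu u\subset\Gamma_N\}.$$

**Theorem 1.1.** *Let $\Gamma_D,\Gamma_N\subset\partial\Omega$ be open with $\Gamma_D\cap\Gamma_N\ne\emptyset$. If $q_\pm\in L^{n/2}(\Omega;\mathbb C)$ and $C_{q_+}^{\Gamma_D,\Gamma_N}\subset C_{q_-}^{\Gamma_D,\Gamma_N}$, then $q_+=q_-$.*

This contains the main theorem of [BT25]. No spectral assumption is made.

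**Corollary 1.2.** *Let $\gamma_\pm\in W^{2,n/2}(\Omega)$ be bounded above and below by positive constants. Suppose $\gamma_+=\gamma_-$ and $\partial_\nu\gamma_+=\partial_\nu\gamma_-$ on a nonempty open $\Gamma\subset\partial\Omega$. If the two sets*
$$\{(u|_\Gamma,\gamma_\pm\partial_\nu u):\ u\in H^1(\Omega),\ \operatorname{div}(\gamma_\pm\nabla u)=0,\ \operatorname{supp}(\gamma_\pm\partial_\nu u)\subset\Gamma\}$$
*coincide, then $\gamma_+=\gamma_-$.*

Both the exponent and the overlap in Theorem 1.1 are needed.

**Theorem 1.3.** *(a) For every ball $D\Subset\Omega$ there is a real $q\in\bigcap_{s<n/2}L^s(\Omega)$ with the following property. For every bounded $V$ supported in $\overline D$ and every $g\in H^{-1/2}(\partial\Omega)$, the Neumann problem for $q+V$ has exactly one solution $u\in H^1(\Omega)$ with $\Delta u\in L^{p'}(\Omega)$, and this solution does not depend on $V$.*

*(b) Let $\Omega=\{e^{-1}<|x|<e\}$, with $\Gamma_N$ the outer and $\Gamma_D$ the inner sphere. There are distinct real $q_\pm\in C_c^\infty(\Omega)$ with $C_{q_+}^{\Gamma_D,\Gamma_N}=C_{q_-}^{\Gamma_D,\Gamma_N}$.*

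Part (b) is a Neumann version of the isospectral examples in [DKN17]. We do not classify the disjoint pairs for which uniqueness holds.

Theorem 1.1 follows from an interior statement. A *Green operator* for $P=-\Delta+q$ on an open set $X$ is a continuous linear map $G:L^{p'}_{\rm comp}(X)\to H^1_{\rm loc}(X)$ with $PG=\mathrm{id}$ and $\int h_1Gh_2=\int h_2Gh_1$. By symmetry, $GPu=u$ for compactly supported $u\in H^1$ with $Pu\in L^{p'}$.

**Theorem 1.4.** *Let $X\subset\mathbb R^n$ be open and connected, let $q_\pm\in L^{n/2}_{\rm loc}(X)$, and let $G_\pm$ be Green operators for $P_\pm$. If there is a ball $D\subset X$ such that $G_+h=G_-h$ in $D$ for all $h\in C_c^\infty(D)$, then $q_+=q_-$ in $X$.*

The main ingredient is the following local result. Let $\mathcal S=\{u\in H^1(B_3):P_+u=0\}$.

**Proposition 1.5.** *There is $\varepsilon=\varepsilon(n)>0$ with the following property. Let $q_\pm$ be supported in $\overline{B_3}$ with $\|q_\pm\|_{n/2}\le\varepsilon$, and let $f=q_+-q_-$ be supported in $\overline{B_1}$. Suppose there is $C_*$ such that for each $u\in\mathcal S$ there are $w\in H^1(\mathbb R^n)$ and $e\in L^{p'}$ with*
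$$P_-w=fu+e,\quad \operatorname{supp}w\subset\overline{B_1},\quad\operatorname{supp}e\subset\overline{B_\varepsilon},\quad\|e\|_{p'}\le C_*\|u\|_{L^p(B_\varepsilon)}.\tag{1.1}$$
*Then $f=0$ near $\partial B_1$.*

The proof studies the transfer map $u\mapsto u+w$. After the preliminaries of Section 2, we show in Section 3 that this map is local, with a quasi-polynomial bound at small scales. Section 4 improves the bound to a polynomial one, and Section 5 concludes with complex geometric optics (CGO) solutions. Section 6 contains the uniqueness proofs and Section 7 the counterexamples.

Several ideas are borrowed.

- The transfer map, its mixed Green kernel and the shrinking of log-concave radii come from [OAI26]. That paper also uses degree-raising operators on spherical harmonics, which go back to [GK80].
- The multiplier in Lemma 4.4 is a flat version of one in [CFKU26]. The removal of eigenvalues inside a cap also follows that paper.
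- The use of a Kelvin transform follows [DKSU09], and the final Laplace transform argument follows [FK26].

Two steps allow us to reach $L^{n/2}$. First, the shrinking uses only Möbius images of linear weights, for which the critical Carleman estimate holds. Second, Lemma 4.2 shows that the kernel cannot concentrate, which gains a power of the scale even though the potential is critical.

## 2 Setup

In Sections 2–5, $C$, $c$ and the constants in $\lesssim$ depend only on $n$ unless stated otherwise. The threshold in "for small $r$" may depend on $C_*$.

A potential is *small* on a set if its $L^{n/2}$ norm there is below a suitable dimensional constant. Every $q\in L^{n/2}_{\rm loc}$ is small near each point. Solutions are understood in $H^1_{\rm loc}$. Note that $u\in L^p_{\rm loc}$ and $Pu\in L^{p'}_{\rm loc}$ imply $u\in W^{2,p'}_{\rm loc}\subset H^1_{\rm loc}$.

If $\chi$ is real, Lipschitz and compactly supported, and $q$ is small on its support, then testing with $\chi^2\bar u$ gives
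$$\|\chi u\|_p+\|\chi\nabla u\|_2\lesssim\|u\nabla\chi\|_2+\|\chi Pu\|_{p'}.\tag{2.1}$$
We will often include an exponential weight in $\chi$.

### 2.1 Recap of Estimates with Linear Weights

Write $x=(x_1,x')$, and let $\|\cdot\|_{s,r}$ be the norm of $L^s_{x_1}L^r_{x'}$. For $\tau\ge0$ let $E_\tau$ be the convolution operator whose kernel has partial Fourier transform
$$e_\tau(x_1,\mu)=\frac{e^{-\mu|x_1|}-1_{\mu<\tau}e^{-\mu x_1}}{2\mu},\qquad\mu=|\xi'|.$$
On compactly supported functions, $E_\tau$ is a two-sided inverse of $-\Delta$, and $E_0$ is the Newtonian potential. The case $s=p'$ of (2.2) below is in [KRS87]. The proof follows the method of [Jer86].

**Lemma 2.1.** *Let $h$ be supported in a closed ball $B$ of radius $3$. Fix $1<s<n/2$ and put $1/\tilde s=1/s-2/n$. Then, with constants that may depend on $s$,*
$$\|e^{\tau x_1}E_\tau h\|_{\tilde s,p}\lesssim\|e^{\tau x_1}h\|_{s,p'},\tag{2.2}$$
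$$\|e^{\tau x_1}E_\tau h\|_{L^p(B)}\lesssim\langle\tau\rangle^{-1/2}\|e^{\tau x_1}h\|_2,\tag{2.3}$$
$$\|e^{\tau x_1}(E_\tau-E_{\tau+1})h\|_{L^p(B)}\lesssim\langle\tau\rangle^{-2/n}\|e^{\tau x_1}h\|_{1,p'}.\tag{2.4}$$

*Proof.* The endpoint Stein–Tomas theorem in $\mathbb R^{n-1}$ [Ste93, Ch. IX] says that the spectral measure of $|D'|$ at $\mu$ maps $L^{p'}$ to $L^p$ with norm $\lesssim\mu^{1-2/n}$. Hence
$$\|m(|D'|)\|_{p'\to p}\lesssim\int_0^\infty|m|\mu^{1-2/n}d\mu,\qquad\|m(|D'|)\|^2_{2\to p}\lesssim\int_0^\infty|m|^2\mu^{1-2/n}d\mu .$$
Considering $\mu<\tau/2$ and $\mu\ge\tau/2$ separately, we find $|e^{\tau x_1}e_\tau|\lesssim(\mu+\tau)^{-1}e^{-|x_1||\mu-\tau|/2}$. For $m=e^{\tau x_1}e_\tau$ the two integrals are therefore $\lesssim|x_1|^{2/n-1}$ and $\lesssim\tau^{-1}|x_1|^{2/n-1}$.

Fractional integration in $x_1$ gives (2.2). Cauchy–Schwarz in $x_1$ gives (2.3) for $\tau\ge1$, and for $\tau\le1$ it follows from (2.2). Finally, $|e^{\tau x_1}(e_\tau-e_{\tau+1})|\lesssim\mu^{-1}1_{[\tau,\tau+1]}(\mu)$ for $|x_1|\le6$, which gives (2.4). ∎

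### 2.2 Change of Coordinates

Let $\kappa$ be a Möbius map with conformal factor $|\kappa'|$. The substitutions
$$u\mapsto|\kappa'|^{\frac{n-2}2}u\circ\kappa,\qquad h\mapsto|\kappa'|^{\frac{n+2}2}h\circ\kappa,\qquad q\mapsto|\kappa'|^2q\circ\kappa\tag{2.5}$$
preserve the equation $Pu=h$ and the norms $\|u\|_p$, $\|h\|_{p'}$ and $\|q\|_{n/2}$. Thus (2.2), which is scale invariant, gives the Carleman estimate
$$\|e^{a\cdot\kappa}u\|_p\lesssim\|e^{a\cdot\kappa}Pu\|_{p'},\qquad a\in\mathbb R^n.\tag{2.6}$$
Here $u\in H^1$ has compact support avoiding the pole of $\kappa$, and $q$ is small on that support.

If $x_0$ lies on the boundary of a ball with centre $x_*$, then (2.6) applies to multiples of
$$\phi(x)=\frac{(x_0-x_*)\cdot(x-x_*)}{|x-x_*|^2}-1.\tag{2.7}$$
This function vanishes at $x_0$ and is negative at every other point outside the open ball.

**Lemma 2.2.** *Let $Y$ be open and connected, $q\in L^{n/2}_{\rm loc}(Y)$, $B\subset Y$ a ball and $Y_1\Subset Y$. There are $C>0$ and $\theta\in(0,1)$, depending on these data, such that $\|v\|_{L^p(Y_1)}\le C\delta^\theta$ whenever*
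$$v=0\text{ in }B,\qquad\|v\|_{H^1(Y)}\le1,\qquad\|Pv\|_{L^{p'}(Y)}\le\delta\le1.$$
*In particular, unique continuation from open sets holds.*

*Proof.* Let $Y'$ be the open set of points near which such an estimate holds. By (2.1) it also holds there in $H^1$. If $Y'\neq Y$, some ball in $Y'$ has a boundary point $x_0\in Y\setminus Y'$.

Take $\phi$ from (2.7), and a cutoff $\chi$ of small support that equals one near $x_0$. For some $\beta>0$, the set $\operatorname{supp}\nab\!la\chi\cap\{\phi\ge-\beta\}$ is compact in $Y'$. So (2.6) gives
$$\|e^{\tau\phi}\chi v\|_p\le C(e^{C\tau}\delta^\theta+e^{-\beta\tau}).$$
Restricting to $\{\phi>-\beta/2\}$ and optimising in $\tau$ shows that $x_0\in Y'$, a contradiction. ∎

We will also use the Möbius maps
$$\kappa_b(x)=\frac{x-|x|^2b}{1-2b\cdot x+|b|^2|x|^2},\qquad|\kappa_b'(x)|=\frac1{1-2b\cdot x+|b|^2|x|^2}.$$
For small $|b||x|$ we have $\kappa_b(x)=x+2(b\cdot x)x-|x|^2b+O(|b|^2|x|^3)$, and this expansion may be differentiated in $b$.

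## 3 The Transfer Map

Throughout Sections 3–5 we assume the hypotheses of Proposition 1.5. For $u\in\mathcal S$ put $Tu=u+w$ on $\{\varepsilon<|x|<3\}$. Then $P_-Tu=0$, and $Tu=u$ for $|x|>1$. By unique continuation, $T$ is well defined and linear.

Let $G=E_0(1+q_+E_0)^{-1}$, which is a Green operator for $P_+$ on $\mathbb R^n$. For a closed ball $D\subset B_3$ we have
$$h\in L^{p'}(D),\quad\int hu=0\ \text{ for all }u\in\mathcal S\qquad\Longrightarrow\qquad\operatorname{supp}Gh\subset D.\tag{3.1}$$
Indeed, $Gh$ vanishes outside $\overline{B_3}$ by symmetry, and then outside $D$ by unique continuation. By Hahn–Banach it follows that every $P_+$-solution near $D$ is a limit in $L^p(D)$ of elements of $\mathcal S$.

Let $\mathcal O=\{4/5<|x|<3/2\}$. This section is devoted to the following result.

**Proposition 3.1.** *For small $r$, all $x\in\overline{\mathcal O}$ and all $u\in\mathcal S$,*
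$$\|Tu\|_{L^p(B(x,r/2))}\le\exp(|\log r|^{15})\,\|u\|_{L^p(B(x,r))}.$$

### 3.1 A Support Lemma

The next lemma is of Paley–Wiener type.

**Lemma 3.2.** *Let $D\subset B_3$ be a closed ball and let $\kappa=\kappa_b(\cdot-x_0)$, where $|b||x-x_0|\le1/10$ on $D$. Let $0<\eta\le r$ and $\{|\kappa|\le r+\eta\}\subset D$. If a linear functional $\Lambda$ on $\mathcal S$ satisfies*
$$|\Lambda u|\le e^{r|a|}\|e^{-a\cdot\kappa}u\|_{L^p(D)}\quad\text{for all }a\in\mathbb R^n,$$
*then $|\Lambda u|\lesssim\eta^{-C}\|u\|_{L^p(\{|\kappa|<r+\eta\})}$.*

*Proof.* By Hahn–Banach, $\Lambda u=\int h_au$ with $h_a$ supported in $D$ and $\|e^{a\cdot\kappa}h_a\|_{p'}\le e^{r|a|}$. By (3.1), $v_a=G(h_0-h_a)$ is supported in $D$. For a unit vector $\omega$ and $j\in\mathbb N_0$, (2.6) gives
$$\|e^{j\omega\cdot\kappa}(v_{(j+1)\omega}-v_{j\omega})\|_p\lesssim e^{jr}.$$
Hence $v_{j\omega}$ converges locally on $H_\omega=\{\omega\cdot\kappa>r\}$ to a solution $v^\omega$ of $P_+v^\omega=h_0$. It vanishes outside $D$, and its $L^p$ norm on $\{\omega\cdot\kappa>r+\eta/4\}$ is $\lesssim\eta^{-1}$.

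A nonempty intersection of two open half-spaces is connected and unbounded. So $H_\omega\cap H_{\omega'}$, if nonempty, is connected and not contained in $D$. By unique continuation the $v^\omega$ define a single function $v$ on $\{|\kappa|>r\}$. Using a net of directions of mesh $c\eta$, we obtain $\|v\|_{L^p(\{|\kappa|>r+\eta/2\})}\lesssim\eta^{-n}$.

Take a cutoff $\chi$ equal to one on $\{|\kappa|\le r+\eta/2\}$ and supported in $\{|\kappa|<r+3\eta/4\}$. From $\int uP_+((1-\chi)v)=0$ we get
$$\Lambda u=\int\chi h_0u+\int v\,[\Delta,\chi]u ,$$
and (2.1) finishes the proof. ∎

By duality the lemma also applies to linear maps with values in a normed space. As a first application, (1.1) and (2.6) give
$$\|e^{-a\cdot x}w\|_p\lesssim(1+C_*)e^{2\varepsilon|a|}\|e^{-a\cdot x}u\|_{L^p(B_1)}.$$
Taking $b=0$, $D=\overline{B_{5/2}}$, $r=3\varepsilon$ and $\eta=\varepsilon$, we find $M_0$ such that
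$$\|Tu\|_{L^p(B(x,\varepsilon))}\le M_0\|u\|_{L^p(B(x,4\varepsilon))},\qquad\tfrac12\le|x|\le2.\tag{3.2}$$

### 3.2 Shrinking the Radius

Let $\mathcal C_\varsigma(x,r)$ be the best constant in $\|Tu\|_{L^p(B(x,\varsigma))}\le\mathcal C\|u\|_{L^p(B(x,r))}$ for $u\in\mathcal S$.

**Lemma 3.3.** *Let $\lambda$ be large and $\frac12\le|x_0|\le2$. Let $\rho(x)$ be a positive multiple of $e^{-\lambda|x|^2}$, and suppose $r:=\rho(x_0)\le\lambda^{-7}$ and $\varsigma\le r\lambda^{-6}$. If $\mathcal C_\varsigma(x,\rho(x))\le M$ for $|x-x_0|\le2\lambda^{-3}$, then*
$$\mathcal C_\varsigma\big(x_0,(1-\tfrac12\lambda^{-5})r\big)\le\varsigma^{-C}M.$$

*Proof.* Put $b=\lambda x_0$ and $R=\lambda^{-3}$, and move the origin to $x_0$. Then $\rho(x)=re^{-2b\cdot x-\lambda|x|^2}$. For a unit vector $a$ let
$$b'=2(a\cdot b)b-|b|^2a,\qquad\phi_1=a\cdot\kappa_b,\qquad\phi_2=a\cdot\kappa_{b+rb'}.$$
For $|x|\le2R$, Taylor expansion gives
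$$\rho(x)|\kappa_b'(x)|=r\big(1+2(b\cdot x)^2-|b|^2|x|^2-\lambda|x|^2+O(\lambda^{-6})\big),$$
$$\phi_2(x)-\phi_1(x)=r\big(2(a\cdot x)(b'\cdot x)-(a\cdot b')|x|^2+O(\lambda^{-6})\big).$$
The expression
$$2(a\cdot x)(b'\cdot x)-(a\cdot b')|x|^2-2(b\cdot x)^2+|b|^2|x|^2$$
is twice the Gram determinant of $a,b,x$, so it is nonnegative. Consequently, for $R\le|x|\le2R$,
$$\sup_{B(x,\rho(x))}\phi_1\le\phi_1(x)+\rho(x)|\kappa_b'(x)|+C\lambda r^2\le\phi_2(x)+r(1-\lambda^{-5}+C\lambda^{-6}).$$
Covering this annulus by balls of radius $\varsigma$, we get for $\tau\ge0$
$$\|e^{-\tau\phi_2}Tu\|_{L^p(B_{2R}\setminus B_R)}\le\varsigma^{-C}Me^{\tau r(1-\lambda^{-5}+C\lambda^{-6})}\|e^{-\tau\phi_1}u\|_{L^p(B_{3R})}.$$
By (2.6) for a cutoff of $Tu$, and by (2.1), the same bound holds on $B_R$ with an extra factor $CR^{-2}(1+\tau)\le\varsigma^{-2}e^{\tau\varsigma}$. Since $|\phi_2|\le2\varsigma$ on $B_\varsigma$, we obtain
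$$\|Tu\|_{L^p(B_\varsigma)}\le\varsigma^{-C}Me^{\tau r(1-\frac34\lambda^{-5})}\|e^{-\tau a\cdot\kappa_b}u\|_{L^p(B_{3R})}.$$
This holds for all $a$ and $\tau$. Apply Lemma 3.2 with $\eta=r\lambda^{-5}/8$, and use $|\kappa_b(x)|=|x|(1+O(\lambda|x|))$. ∎

*Proof of Proposition 3.1.* Suppose that $\mathcal C_\varsigma(x,r)\le M$ for $s\le|x|\le2$, where $\frac12\le s\le\frac34$, $M\ge1$, $r\le4\varepsilon$, and
$$\sigma=|\log r|,\qquad\lambda=\sigma^2,\qquad\varsigma=e^{-5\lambda}.$$
Let $\rho_j(x)=re^{\lambda(4-|x|^2)}(1-\frac12\lambda^{-5})^j$. Let $J$ be the last index with $\rho_J\ge r$ on the sphere $|x|=s+1/\sigma$. Then $J\le8\lambda^6$, and $\rho_J\ge re^{-4\lambda}\ge\lambda^6\varsigma$ on $B_2$. We claim that
$$\mathcal C_\varsigma\big(x,\min(r,\rho_j(x))\big)\le\varsigma^{-Cj}M,\qquad s\le|x|\le2,\quad j\le J.$$
For $j=0$ this is the hypothesis. The step from $j$ to $j+1$ is trivial where $\rho_{j+1}\ge r$. It is also trivial where $|x|\ge3/2$, since $Tu=u$ there. At all other points $s+1/\sigma<|x|<3/2$ and $\rho_j(x)\le2r\le\lambda^{-7}$, so Lemma 3.3 applies.

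For $|x|\ge s+3/\sigma$ we have $\rho_J(x)\le2re^{-2\sigma}\le r^2$. Thus
$$\mathcal C_\varsigma(x,r^2)\le Me^{C\sigma^{14}},\qquad s+3/\sigma\le|x|\le2 .$$
Iterate this, starting from (3.2). Since $\sigma$ doubles at each step, $s$ increases in total by at most $6/|\log4\varepsilon|$, which is at most $1/4$ for small $\varepsilon$.

Given a small $r$, stop at the first radius below $r/2$, and cover $B(x,r/2)$ by balls of the corresponding radius $\varsigma$. The resulting constant is at most $M_0\exp(C|\log r|^{14})$. ∎

## 4 The Mixed Green's Function

By Proposition 3.1 and the density noted after (3.1), $T$ extends to all $P_+$-solutions on any open subset of $\mathcal O$. The extension is continuous in $L^p_{\rm loc}$, commutes with restriction, takes values in $P_-$-solutions, and is the identity for $|x|>1$.

For solutions, restriction in $L^2$ from a ball to the concentric ball of half the radius is Hilbert–Schmidt, with norm $\lesssim1$. Indeed, after scaling it is a product of $n$ restrictions. By (2.1) each of these factors through $H^1\hookrightarrow L^2$, whose singular values are $O(k^{-1/n})$.

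It follows that, away from the diagonal, $h\mapsto TGh$ has a kernel $K(x,y)\in L^2_{\rm loc}$, $x\in\mathcal O$. It solves $P_-K=0$ in $x$. Since $TG$ is bounded on $L^{p'}$ between separated balls and $GP_+=\mathrm{id}$, it also solves $P_+K=0$ in $y$. By (2.1), $K\in H^1_{\rm loc}$ away from the diagonal.

For $0.85<|x|<1.4$, $|y|<2$ and small $r$, a covering argument gives
$$\|K\|_{H^1(\{|x-y|>r\})}\le\exp(|\log r|^{16}),\qquad\|K\|_{H^1(\{|x-y|>r,\ |x|>1.05\})}\le r^{-C}.\tag{4.1}$$

If $P_+u=0$ near the support of a cutoff $\chi$, then $\chi u=-G[\Delta,\chi]u$. So $Tu=-\int K(\cdot,y)[\Delta,\chi]u(y)\,dy$ in the interior of $\{\chi=1\}$. For $0<\eta\le1/100$, (2.1) and Hölder's inequality give
$$\|Tu\|_{L^2(B(x_0,\eta r))}\lesssim\eta^{-2}r^{-1}\|K\|_{L^2(\{|x-x_0|<\eta r,\ (1-3\eta)r<|x-y|<r\})}\|u\|_{L^p(B(x_0,r))}.\tag{4.2}$$

The aim of this section is a polynomial bound on $K$.

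**Proposition 4.1.** *For small $r$, the $L^2$ norm of $K$ on $\{x_n>0.96,\ |x|<1.05,\ r/2<|x-y|<r\}$ is at most $r^{-C}$.*

### 4.1 Non-concentration

**Lemma 4.2.** *Let $0.85<|x_0|<1.4$ and $0<r=|x_0-y_0|\le\eta\le1/100$. Let $\mathcal N$ be the $L^2$ norm of $K$ on $\{|x-x_0|<3\eta,\ (1-8\eta)r<|x-y|<r\}$. Then*
$$\|K\|_{L^2(B(x_0,\eta r)\times B(y_0,\eta r))}\lesssim\eta^{-C}r^{1/(2n)}\mathcal N .$$

*Proof.* Choose coordinates with $y_0=0$ and $x_0=re_1$, and write $B$ for the former ball $B_3$. Let $h\in L^2$ be supported in $B(0,\eta r)$. We decompose $Gh$ into global solutions and estimate $T$ on each of them.

For $j\in\mathbb N_0$ put $h_j=(1+q_+E_j)^{-1}h$, which is supported in $\overline B$. By (2.2) and Hölder's inequality, the Neumann series converges in the norm $\|e^{jx_1}\cdot\|_{s,p'}$, both for $s=p'$ and for $1/s=1-\frac1{2n}$. The second exponent is at most $p'$, since $n\ge3$. As $h$ lives in a slab of width $\lesssim r$, we get
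$$\|e^{jx_1}h_j\|_{1,p'}\lesssim\|e^{jx_1}h\|_{s,p'}\lesssim r^{\frac12-\frac3{2n}}e^{j\eta r}\|h\|_{p'}.$$
The functions $u_j=E_jh_j-E_{j+1}h_{j+1}$ solve $P_+u_j=0$, and
$$u_j=-E_j(q_+u_j)+(E_j-E_{j+1})h_{j+1}.$$
So (2.2) and (2.4) give
$$\|e^{jx_1}u_j\|_{L^p(B)}\lesssim\langle j\rangle^{-2/n}r^{\frac12-\frac3{2n}}e^{j\eta r}\|h\|_{p'}.\tag{4.3}$$
Also $\|e^{jx_1}E_jh_j\|_p\lesssim e^{j\eta r}\|h\|_{p'}$. Hence $Gh=\sum_ju_j$ in $L^p(\{x_1>2\eta r\})$, and $TGh=\sum_jTu_j$ on $B(x_0,2\eta r)$.

Apply (4.2) with radius $(1-5\eta)r$ to a cover of $B(x_0,2\eta)$ with bounded overlap, and sum the squares:
$$\|e^{jx_1}Tu_j\|_{L^2(B(x_0,2\eta))}\lesssim\eta^{-2}r^{-1}e^{j(1-4\eta)r}\mathcal N\,\|e^{jx_1}u_j\|_{L^p(B)}.\tag{4.4}$$
A $P_-$-solution $v$ satisfies $\chi v=-E_j(q_-\chi v+[\Delta,\chi]v)$. By (2.1)–(2.3), this implies
$$\|e^{jx_1}Tu_j\|_{L^p(B(x_0,\eta))}\lesssim\eta^{-2}\langle j\rangle^{1/2}\|e^{jx_1}Tu_j\|_{L^2(B(x_0,2\eta))}.\tag{4.5}$$
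On $B(x_0,2\eta r)$ we have $x_1\ge(1-2\eta)r$. Combining (4.3)–(4.5) yields
$$\|TGh\|_{L^p(B(x_0,2\eta r))}\lesssim\eta^{-4}r^{-\frac12-\frac3{2n}}\mathcal N\|h\|_{p'}\sum_j\langle j\rangle^{\frac12-\frac2n}e^{-j\eta r}\lesssim\eta^{-C}r^{-2+\frac1{2n}}\mathcal N\|h\|_{p'}.$$
Passing to $L^2$ norms on the two small balls gains a factor $r^2$. The Hilbert–Schmidt property of restriction completes the proof. ∎

### 4.2 Small Frequency Estimate

For the rest of this section we use the variables $w=(x+y)/2$ and $z=x-y$. With $L=\nabla_w\cdot\nabla_z$,
$$\Delta_x-\Delta_y=2L,\qquad\Delta_x+\Delta_y=2\Delta_z+\tfrac12\Delta_w .$$
For large $\lambda$ and $0\le\theta\le2$ put
$$r_0=e^{-(\log\lambda)^2},\qquad\rho(w)=r_0e^{\lambda(0.9-w_n)},\qquad D_\theta=\{|z|>e^{-\theta}\rho(w)\}.$$
We write $\|\cdot\|_{D_\theta}$ for the norm of $L^2(D_\theta)$. In the next two lemmas, $F$ is an $H^1$ function on the sets concerned that vanishes for $|w|>2$ and for $|z|>1$. Frequencies refer to the variable $w$.

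**Lemma 4.3.** *We have*
$$\|F\|_{D_\theta}\lesssim\||z|LF\|_{D_\theta}+\||z|^2\nabla_w\Delta_zF\|_{D_\theta}+\lambda\||z|^2\Delta_zF\|_{D_\theta}.$$

*Proof.* Write $z=r\omega$ with $|\omega|=1$. For a spherical harmonic $Y$ of degree $l$, define $A_jY$ by
$$\partial_{z_j}(r^{2-n-l}Y)=r^{1-n-l}A_jY.$$
Then $A_jY$ has degree $l+1$, and $\|A_jY\|\lesssim(l+1)\|Y\|$ in $L^2(S^{n-1})$. We claim that
$$\|k\cdot AY\|^2\ge\tfrac13|k|^2\|Y\|^2,\qquad k\in\mathbb C^n.\tag{4.6}$$

To see this, regard $Y$ as a homogeneous polynomial and put $\nu=2l+n-2$. Then $(k\cdot z)Y=Y_++\nu^{-1}|z|^2k\cdot\nabla Y$ with $Y_+$ harmonic, and $k\cdot AY=-\nu Y_+$. In the Fischer norm $\|\cdot\|_*$, for which $z_j$ is adjoint to $\partial_j$, this decomposition is orthogonal. Moreover,
$$\|(k\cdot z)Y\|_*^2\ge|k|^2\|Y\|_*^2,\qquad\||z|^2k\cdot\nabla Y\|_*^2=2\nu\|k\cdot\nabla Y\|_*^2\le2\nu l|k|^2\|Y\|_*^2 .$$
Thus $\|Y_+\|_*^2\ge\frac{n-2}\nu|k|^2\|Y\|_*^2$. For normalised surface measure, $\|Y\|_*^2=n(n+2)\cdots(n+2l-2)\|Y\|^2$; see [ABR01, Ch. 5]. So (4.6) holds with the constant $(n-2)\nu/(\nu+2)\ge1/3$.

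Now expand $F=\sum F_l$ in spherical harmonics. Put $W_l=(r\partial_r+l+n-2)F_l$ and $W=\sum W_l$. Then $(r\partial_r-l)W_l=(r^2\Delta_zF)_l$. Integrating inward from $r=\infty$ at fixed $w$, and using Young's inequality in $\log r$, we get
$$(l+\tfrac n2)\|\partial_w^\alpha W_l\|_{D_\theta}\le\|(r^2\partial_w^\alpha\Delta_zF)_l\|_{D_\theta},\qquad|\alpha|\le1.\tag{4.7}$$
Since $r\partial_{z_j}F=\sum_lA_jF_l+\omega_jW$, we also have
$$A\cdot\nabla_wF_l=(rLF-\omega\cdot\nabla_wW)_{l+1}.\tag{4.8}$$

For $s>-\theta$, let $Y_l(w,s)$ be $r^{n/2}F_l$ evaluated at $r=e^s\rho(w)$. It is defined for all $w\in\mathbb R^n$, and its norm in $L^2(dw\,ds\,d\omega)$ is $\|F_l\|_{D_\theta}$. The chain rule gives
$$A\cdot\big(\nabla_w-\lambda(l+\tfrac n2-2)e_n\big)Y_l=r^{n/2}\big(A\cdot\nabla_wF_l-\lambda A_nW_l\big).$$
By the Fourier transform in $w$ and (4.6), the left side controls $\nabla_wY_l$ in $L^2$. By Poincaré's inequality it also controls $Y_l$. Sum over $l$ and use (4.7) and (4.8). ∎

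### 4.3 Large Frequency Estimate

**Lemma 4.4.** *For $0\le\theta<\theta+\delta\le2$,*
$$\|\nabla_wF\|_{D_\theta}\lesssim\||z|LF\|_{D_{\theta+\delta}}+\lambda\delta^{-1}\||z|\nabla_zF\|_{D_{\theta+\delta}}.$$

*Proof.* Let $\psi$ be a nondecreasing function of $\log(|z|/\rho(w))$ that equals one on $D_\theta$, is supported in $D_{\theta+\delta}$, and satisfies $|\nabla_w\psi|\lesssim\lambda/\delta$. By mollification we may assume that $F$ is smooth. With repeated indices summed, consider
$$I=2\operatorname{Re}\int\psi^2LF\;\overline{z\cdot\nabla_wF}=2\operatorname{Re}\int\psi^2z_j\,\partial_{w_i}\partial_{z_i}F\;\overline{\partial_{w_j}F}.$$
Two integrations by parts exchange $\partial_{w_i}$ and $\partial_{w_j}$ up to an error $O(\mathcal R)$, where $\mathcal R=\int\psi|\nabla_w\psi||z||\nabla_zF||\nabla_wF|$. Averaging the two expressions gives
$$I=\int\psi^2z_j\partial_{z_i}\operatorname{Re}\big(\partial_{w_i}F\,\overline{\partial_{w_j}F}\big)+O(\mathcal R)=-\int\psi^2|\nabla_wF|^2-\int\frac{\partial_r\psi^2}{r}|z\cdot\nabla_wF|^2+O(\mathcal R).$$
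Since $\partial_r\psi^2\ge0$, the claim follows from Cauchy–Schwarz. ∎

### 4.4 Proof of Proposition 4.1

Put $\delta=\lambda^{-20}$ and $\eta=\lambda^{-22}$, and let
$$\mathcal Y=\{|w|<1.3,\ |z|<2r_0\},\qquad N(\theta)=\|K\|_{L^2(D_\theta\cap\mathcal Y)}.$$
On $D_2\cap\mathcal Y$ we have $w_n>0.89$ and $|z|>e^{-\lambda}$. So (4.1) gives $N(2)\le\exp(\lambda^{16})$. We will prove that for large $\lambda$
$$N(\theta)\le\tfrac12N(\theta+3\delta)+e^{C\lambda},\qquad0\le\theta\le1.\tag{4.9}$$
Iterating this about $\lambda^{20}/3$ times gives $N(0)\le e^{C\lambda}$. For $r=e^{-\lambda/20}$, the set in Proposition 4.1 lies in $D_0\cap\mathcal Y$. So the proposition follows from (4.9).

*Step 1: cutting off.* Let $V=\chi(w)\chi(z/r_0)K$, where $\chi\in C_c^\infty(B_{1.2})$ equals one on $B_{1.1}$. Outside $\{|w|<1.1,\ |z|<r_0\}$, the $H^1$ norm of $K$ on $D_2\cap\mathcal Y$ is at most $e^{C\lambda}$, by (4.1). Hence $N(\theta)\le\|V\|_{D_\theta}+e^{C\lambda}$. Moreover,
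$$LV=g_1,\qquad(\Delta_z+\tfrac14\Delta_w)V=g_2,$$
where $g_1$ and $g_2$ differ from $\frac12(q_-(x)\mp q_+(y))V$ by terms of $L^2(D_2)$ norm at most $e^{C\lambda}$. By (2.1),
$$\||z|\nabla V\|_{D_\theta}\lesssim\eta^{-1}N(\theta+\delta).\tag{4.10}$$

*Step 2: the potential terms.* Cover $\{e^{-\lambda}\le|z|\le2r_0\}$ by $\lesssim\lambda\eta^{-n}$ cubes $Z$ whose side $\ell$ is comparable to a small multiple of $\eta|z|$. Fix $Z$, and tile the $w$-space by cubes $Q$ of side $\ell$.

In each $Q\times Z$ that meets $D_\theta\cap\operatorname{supp}V$, choose a point $(x_0,y_0)$ of the intersection. Let $a_Q$ be the left side in Lemma 4.2 for this point. All sets occurring in that lemma lie in $D_{\theta+\delta}\cap\mathcal Y$. Bounded overlap and Lemma 4.2 therefore give
$$\sum_Qa_Q^2\lesssim N(\theta+\delta)^2,\qquad\sup_Qa_Q\le\lambda^Cr_0^{1/(2n)}N(\theta+\delta).$$
Applying (2.1) in $x$, then Minkowski's inequality, and then (2.1) in $y$, we get $\|K\|_{L^p(Q\times Z)}\lesssim\ell^{-2}a_Q$. By Hölder's inequality in $z$, and since $p>2$,
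$$\||z|V1_{D_\theta}\|_{L^2(Z;L^p_w)}\lesssim\eta^{-1}\Big(\sum_Qa_Q^p\Big)^{1/p}\le\lambda^Cr_0^{1/n^2}N(\theta+\delta).$$
For fixed $z$, the potentials belong to $L^{n/2}_w$. Summing over $Z$ and replacing $\theta$ by $\theta+2\delta$, we conclude that
$$\||z|g_i1_{D_{\theta+2\delta}}\|_{L^2_zL^{p'}_w}\le\mathcal E:=\lambda^Cr_0^{1/n^2}N(\theta+3\delta)+e^{C\lambda},\qquad i=1,2.\tag{4.11}$$

*Step 3: small frequencies.* Let $\varphi$ be a standard radial mollifier supported in $\{|w|\le\lambda^{-44}\}$, and let $*$ denote convolution in $w$. Convolution with any of $\varphi$, $\nabla\varphi$ maps $L^{p'}$ to $L^2$ with norm at most $\lambda^C$. The function $F=\varphi*V$ satisfies
$$LF=\varphi*g_1,\qquad\Delta_zF=\varphi*g_2-\tfrac14(\Delta\varphi)*V.$$
So Lemma 4.3 and (4.11) give
$$\|\varphi*V\|_{D_\theta}\le\lambda^C\big(\mathcal E+r_0^2N(\theta+\delta)\big).\tag{4.12}$$

*Step 4: large frequencies.* Write $\delta_0-\varphi=\operatorname{div}\mathcal J$, where $\delta_0$ is the Dirac mass and $\mathcal J=\nabla\Delta^{-1}(\delta_0-\varphi)$. By Newton's theorem, $\mathcal J$ is supported in $\{|w|\le\lambda^{-44}\}$ and $|\mathcal J|\lesssim|w|^{1-n}$. Thus $\|\mathcal J\|_1\lesssim\lambda^{-44}$, and convolution with $\mathcal J$ is uniformly bounded from $L^{p'}$ to $L^2$. Apply Lemma 4.4 to the components of $\mathcal J*V$, and use (4.10) and (4.11):
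$$\|V-\varphi*V\|_{D_\theta}\lesssim\mathcal E+\lambda\delta^{-1}\lambda^{-44}\eta^{-1}N(\theta+3\delta)=\mathcal E+\lambda^{-1}N(\theta+3\delta).\tag{4.13}$$

Since $r_0$ decays faster than every power of $\lambda$, (4.12) and (4.13) prove (4.9). ∎

## 5 CGO Solutions

*Proof of Proposition 1.5.* By rotation, it suffices to show that $f=0$ near $e_n$.

Let $\zeta\in\mathbb C^n$ satisfy $\zeta\cdot\zeta=0$ and $|\zeta|\simeq\tau\gg1$. Use Lemma 2.1 with the weight $e^{-\operatorname{Re}\zeta\cdot x}$ to solve $u=e^{\zeta\cdot x}-E(q_\pm u)$, where $E$ is the corresponding inverse of $-\Delta$. This gives a solution $u=e^{\zeta\cdot x}(1+r_\pm)$ of $P_\pm u=0$. Splitting $q_\pm$ at height $\tau^{1/4}$, and using (2.2), (2.3) and $n/2>p'$, we get
$$\|r_\pm\|_{L^p(B_3)}\lesssim\tau^{-1/4}+\|q_\pm1_{|q_\pm|>\tau^{1/4}}\|_{p'}\lesssim\tau^{-c}.$$

Fix $\xi\perp e_n$, and choose orthonormal vectors $\omega,\omega'\perp e_n$ with $\xi=|\xi|\omega$. For $\tau\ge A\ge2|\xi|+1$ put $k=Ae_n+i\xi$ and
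$$\zeta_\pm=\frac k2\pm\Big(\tau\frac{A\omega-i|\xi|e_n}{\sqrt{k\cdot k}}+i\sqrt{\tau^2+k\cdot k/4}\;\omega'\Big).$$
Then $\zeta_\pm\cdot\zeta_\pm=0$, $|\zeta_\pm|\simeq\tau$ and $\zeta_++\zeta_-=k$. Let $u_\pm$ be the corresponding solutions, and let $w$ be associated with $u_+$ by (1.1). Proposition 4.1 and (4.2), with $r=1/\tau$ and $\eta=1/100$, give
$$\|e^{-\zeta_+\cdot x}w\|_{L^2(\{x_n>0.97\})}\le\tau^C.$$

Let $\chi(x_n)$ vanish for $x_n\le0.97$ and equal one for $x_n\ge0.98$. By (1.1),
$$\int\chi fu_+u_-=-\int w\,[\Delta,\chi]u_- .$$
By (2.1), $\|e^{-\zeta_-\cdot x}[\Delta,\chi]u_-\|_{L^2(B_1)}\lesssim\tau$. Also $|e^{k\cdot(x-e_n)}|\le1$ on $B_1$. Therefore
$$\Big|\int\chi f\,e^{A(x_n-1)+i\xi\cdot x}dx\Big|\lesssim\tau^{-c}+\tau^Ce^{-A/50}.$$
Choose $\tau=e^{c_1A}$ with $c_1$ small. For large $A$ the right side is $O(e^{-c_2A})$, where $c_2\in(0,0.02)$ is independent of $\xi$.

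It follows that the entire function
$$\Phi(A)=\int_{x_n>1-c_2}f\,e^{A(x_n-1+c_2)+i\xi\cdot x}dx$$
is bounded on the positive real axis. It has exponential type and is bounded for $\operatorname{Re}A\le0$. By Phragmén–Lindelöf in the two remaining quadrants, it is bounded and hence constant. It tends to zero as $A\to-\infty$, so $\Phi=0$. As $\xi\perp e_n$ was arbitrary, $f=0$ for $x_n>1-c_2$. ∎

## 6 Uniqueness of Coefficients

In this section constants may depend on the coefficients, the Green operators and the sets involved.

### 6.1 Proof of Theorem 1.4

By continuity, the hypothesis holds for all $h\in L^{p'}_{\rm comp}(D)$. Taking $h=P_+\varphi$ with $\varphi\in C_c^\infty(D)$ shows that $f=q_+-q_-$ vanishes in $D$.

Let $U$ be the component of $X\setminus\operatorname{supp}f$ containing $D$. Unique continuation, symmetry, and unique continuation again give
$$G_+h=G_-h\ \text{ in }U,\qquad h\in L^{p'}_{\rm comp}(U).\tag{6.1}$$
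Suppose $U\ne X$. Then there is a ball $B_*\subset U$ with $\overline{B_*}\subset X$ whose boundary meets $\operatorname{supp}f$, say at the origin. We will verify the hypotheses of Proposition 1.5 after a Kelvin transform, and so reach a contradiction.

**Lemma 6.1.** *For each small $\delta$ there are $\delta'<\delta/2$ and $C$ with the following property. For every $P_+$-solution $u$ in $B_\delta$ there is a $P_-$-solution $\tilde u$ in $B_{\delta'}$ with $\tilde u=u$ in $B_*\cap B_{\delta'}$ and $\|\tilde u\|_{L^p(B_{\delta'})}\le C\|u\|_{L^p(B_\delta)}$. The same holds with the signs exchanged.*

*Proof.* Normalise $\|u\|_{L^p(B_\delta)}=1$. Take $\chi\in C_c^\infty(B_\delta)$ equal to one on $B_{\delta/2}$. Take an open set $X'\Subset X$ and $\chi_1\in C_c^\infty(X')$ equal to one near $\overline{B_*\cup B_\delta}$, and put $Z=X'\setminus B_*$.

Let $\phi$ be the weight (2.7) for $B_*$ and the point $0$. Choose $\beta>0$ with $\phi\le-\beta$ on $Z\setminus B_{\delta/4}$, and put $\psi=\max(\phi,-\beta)$.

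Let $v=G_-h$ with $h\in C_c^\infty(B_*)$, and suppose $\|e^{-\tau\psi}v\|_{L^p(Z)}\le1$. The function
$$v'=\chi_1v-G_+h=G_+(\chi_1fv-[\Delta,\chi_1]v)$$
vanishes in $B_*$ by (6.1), and $\|v'\|_{H^1(B_\delta)}\le C$. On $B_\delta\setminus\overline{B_{\delta/4}}$, the source $P_+v'=fv$ has $L^{p'}$ norm at most $Ce^{-\beta\tau}$. By Lemma 2.2, there is $s\in(0,\beta)$ such that
$$\Big|\int\chi fuv\Big|=\Big|\int v'[\Delta,\chi]u\Big|\le Ce^{-s\tau}.$$

By Hahn–Banach there is $h_\tau\in L^{p'}(Z)$ with $\|e^{\tau\psi}h_\tau\|_{p'}\le Ce^{-s\tau}$, such that $\chi fu-h_\tau$ annihilates $G_-C_c^\infty(B_*)$. Hence $w_\tau=G_-(\chi fu-h_\tau)$ vanishes in $B_*$, and $\|w_\tau\|_{H^1(B_\delta)}\le Ce^{(\beta-s)\tau}$.

Since $\phi\le-\beta$ on $\operatorname{supp}\nabla\chi\setminus B_*$, (2.6) gives
$$\|e^{j\phi}\chi(w_{j+1}-w_j)\|_p\le Ce^{-sj}.$$
On a ball $B_{\delta'}\subset\{\phi>-s/2\}$, the $w_j$ therefore converge to a solution of $P_-w=fu$ with $L^p$ norm at most $C$. Take $\tilde u=u+w$. ∎

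Fix $\delta_1$ so that $\|q_\pm\|_{L^{n/2}(B_{\delta_1})}\le\varepsilon$. Choose $\delta_2$ and $\delta_3$ so that Lemma 6.1 applies from $B_{\delta_1}$ to $B_{2\delta_2}$ and, with the signs exchanged, from $B_{\delta_2}$ to $B_{4\delta_3}$.

Let $u\in H^1(B_{\delta_1})$ satisfy $P_+u=h\in L^2_{\rm comp}(B_*\cap B_{\delta_3})$, and put $a=\|u\|_{L^p(B_{\delta_1}\setminus B_{\delta_3})}$. We transfer $u$ with bounds that involve only $a$.

Take $\chi\in C_c^\infty(B_{3\delta_3})$ equal to one on $B_{2\delta_3}$. Then $P_+(\chi u)=h+k$ with $\|k\|_2\le Ca$. So $u-G_+h=(1-\chi)u+G_+k$ is a $P_+$-solution in $B_{\delta_1}$ of $L^p$ norm at most $Ca$. Let $v_0$ be the $P_-$-solution that Lemma 6.1 assigns to it.

Next, let $g\in L^{p'}$ be supported in $B_{2\delta_2}\setminus B_{\delta_2}$, and let $v_1$ be the $P_+$-solution in $B_{4\delta_3}$ assigned to $G_-g$. Then
$$\int g\,G_-h=\int h\,G_-g=\int hv_1=-\int kv_1 .$$
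Hence $\|G_-h\|_{L^p(B_{2\delta_2}\setminus B_{\delta_2})}\le Ca$.

Take $\chi_2\in C_c^\infty(B_{2\delta_2})$ equal to one near $\overline{B_{\delta_2}}$, and put $w=\chi_2(v_0+G_-h-u)$. By (6.1) and (2.1),
$$w=0\text{ in }B_*,\qquad P_-w=1_{B_{\delta_1}}fu+e,\qquad\operatorname{supp}e\subset\overline{B_{\delta_1}}\setminus B_{\delta_2},\qquad\|e\|_{p'}\le Ca.\tag{6.2}$$

Finally, choose a ball $B(x_*,d)\subset B_*\cap B_{\delta_3}$ with $|x_*|=d$ and $d/(\delta_3-d)<\varepsilon$. Let $\kappa(x)=x_*+dx/|x|^2$. It maps $\{|x|>1\}$ into $B(x_*,d)$, and the preimage of $\{|x|\ge\delta_3\}$ lies in $B_\varepsilon$. Transform $1_{B_{\delta_1}}q_\pm$ by (2.5), and truncate the results to $B_3$.

An element of $\mathcal S$, cut off inside $\{2<|x|<3\}$, corresponds under $\kappa$ to a function $u$ as above. Then (6.2) becomes (1.1). Proposition 1.5 shows that $f=0$ near $\partial B(x_*,d)$, and so near the origin. This contradiction proves that $U=X$. ∎

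### 6.2 Proofs of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* Let $\Gamma=\Gamma_D\cap\Gamma_N$. For use in the corollary, we allow $\partial_\nu$ to be replaced by $\partial_\nu+\beta_\pm$, where $\beta_\pm\in L^{n-1}(\partial\Omega)$ vanish on $\Gamma$.

In a graph chart, push the boundary outward by a smooth bump supported in $\Gamma$. This gives a connected Lipschitz domain $X\supset\Omega$ and a ball $D\Subset X\setminus\overline\Omega$. Extend both potentials to $X$ by the same $b\in C_c^\infty(D)$. The symmetric forms
$$\int_X(\nabla u\cdot\nabla v+q_\pm uv)+\int_{\partial\Omega}\beta_\pm uv$$
are Fredholm of index zero on $H^1(X)$. Choose $b$ to minimise the sum of the dimensions of their kernels.

Suppose one kernel has a nonempty basis $u_1,\dots,u_m$. By unique continuation there is $b'\in C_c^\infty(D)$ with $\int b'u_1^2\ne0$. For $b+tb'$, Lyapunov–Schmidt reduction identifies this kernel with that of a matrix $(t\int b'u_iu_j)+O(t^2)$. Its dimension drops for small $t\ne0$, while the dimension of the other kernel cannot increase. This contradicts minimality. So both forms are invertible, and their inverses $G_\pm$ are Green operators.

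For $h\in C_c^\infty(D)$, the Neumann data of $u=G_+h$ on $\partial\Omega$ are supported in $\Gamma$. By hypothesis there is a $P_-$-solution in $\Omega$ with the same Neumann data and the same trace on $\Gamma$. Gluing it to $u|_{X\setminus\Omega}$ gives an element of $H^1(X)$ that solves the variational problem for $G_-h$. Thus $G_+h=G_-h$ in $D$, and Theorem 1.4 applies. ∎

With $H^1_0(X)$ in place of $H^1(X)$, the same proof gives uniqueness from Dirichlet inputs and Neumann measurements on any nonempty open patch.

*Proof of Corollary 1.2.* Put $\sigma_\pm=\gamma_\pm^{1/2}$, and let
$$q_\pm=\Delta\sigma_\pm/\sigma_\pm\in L^{n/2}(\Omega),\qquad\beta_\pm=-\partial_\nu\sigma_\pm/\sigma_\pm\in L^{n-1}(\partial\Omega).$$
Multiplication by $\sigma_\pm$ is an isomorphism of $H^1(\Omega)$ that turns the conductivity equation into $P_\pm v=0$. It satisfies $(\partial_\nu+\beta_\pm)(\sigma_\pm u)=\sigma_\pm^{-1}\gamma_\pm\partial_\nu u$. Since $\sigma_+=\sigma_-$ on $\Gamma$, the local data for $\partial_\nu+\beta_\pm$ agree.

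We have $\beta_+=\beta_-$ on $\Gamma$, so after shrinking $\Gamma$ we may subtract this common coefficient there. The preceding proof then gives $q_+=q_-$. Now $\sigma_+-\sigma_-$ is a solution with zero Cauchy data on $\Gamma$. Extending it by zero across $\Gamma$ and using Lemma 2.2 shows that it vanishes. ∎

## 7 Counterexamples

### 7.1 Proof of Theorem 1.3(a)

A potential such as $\operatorname{dist}(\cdot,D)^{-4}$ shields $D$ from measurements [GLU03], but it is not integrable. We imitate it by many tiny, nearly resonant wells, as in the theory of point interactions [AGHH88].

*Step 1: one well.* Fix a smooth radial function $U$ with $U\ge1$ on $B_1$ and $U=|x|^{2-n}$ outside $B_1$. For large $R$ put
$$U_R=U-2R^{2-n},\qquad W_R=1_{B_1}\Delta U/U_R .$$
The $W_R$ are uniformly bounded, $(-\Delta+W_R)U_R=0$, and $\partial_rU_R/U_R=(n-2)/R$ on $\partial B_R$. Write $v=v^0+v^\perp$, where $v^0$ is the spherical mean. We claim that, uniformly in large $R$,
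$$\mathfrak b_R(v):=\int_{B_R}\big(|\nabla v|^2+W_R|v^\perp|^2\big)+\frac{n-2}R\int_{\partial B_R}|v^0|^2\ \simeq\ \int_{B_R}\big(|\nabla v|^2+R^{-2}|v|^2\big).\tag{7.1}$$

The two parts decouple. For $v^0$ the claim follows from the trace and Poincaré inequalities, so let $v=v^\perp$. If $v$ vanishes on $\partial B_R$, then
$$\int\Big(|\nabla v|^2+\frac{\Delta U}U|v|^2\Big)=\int U^2|\nabla(v/U)|^2\ge(n-1)\int\frac{|v|^2}{|x|^2}.$$
In general, put $\vartheta=\frac\pi2\log^+|x|/\log R$. Apply this inequality to $v\cos\vartheta$, and the angular Poincaré inequality to $v\sin\vartheta$. We have $|x||\nabla\vartheta|\to0$ and $W_R\to\Delta U/U$ uniformly as $R\to\infty$. Adding the two inequalities therefore gives $\mathfrak b_R(v)\ge\int|v|^2/|x|^2$ for large $R$. As $W_R$ is bounded and supported in $\overline{B_1}$, (7.1) follows.

*Step 2: the potential.* Scale so that $D=B_1$. Put $d=|x|-1$ and $\Omega'=\Omega\setminus\overline D$, and fix a small $d_0>0$. Let $Q_j$ be those maximal dyadic cubes with side at most $\operatorname{dist}(Q_j,D)^2$ that meet $\{0<d<d_0\}$. If $x_j$ is the centre of $Q_j$ and $d_j=d(x_j)$, then its side is $\ell_j\simeq d_j^2$. Put
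$$B^j=B(x_j,\ell_j/4),\quad R_j=\exp(d_j^{-1/2}),\quad\epsilon_j=\frac{\ell_j}{4R_j},\qquad q=\sum_j\epsilon_j^{-2}W_{R_j}\Big(\frac{x-x_j}{\epsilon_j}\Big).$$
There are $O(2^{2nk})$ cubes with $d_j\simeq2^{-k}$. Hence $\int|q|^s\lesssim\sum_j\epsilon_j^{n-2s}<\infty$ for every $s<n/2$.

Let $\mathfrak b$ be the form on $\Omega'$ that equals the Dirichlet integral outside the balls $B^j$, and the rescaled $\mathfrak b_{R_j}$ on $B^j$. Use (7.1), together with Poincaré's inequality on each $Q_j$ and on $\Omega\cap\{d>d_0/4\}$. This gives
$$\mathfrak b(v)\simeq\int_{\Omega'}\big(|\nabla v|^2+d^{-4}|v|^2\big).\tag{7.2}$$

Let $u$ solve $(-\Delta+q)u=0$ in $\Omega'$. Its radial part in $B^j$ is a multiple of the rescaled $U_{R_j}$. In each $B^j$, replace this part by its constant boundary value, and call the result $v$. The value of $\partial_rU_R/U_R$ shows that $u\mapsto v$ is a bijection onto the local weak solutions for $\mathfrak b$. Moreover,
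$$\|v\|_{H^1(B^j)}\lesssim\|u\|_{H^1(B^j)}\lesssim\epsilon_j^{-n}\|v\|_{H^1(B^j)}.\tag{7.3}$$

*Step 3: decay.* Let $v\in H^1(\Omega')$ be a local weak solution for $\mathfrak b$. Choose a Lipschitz function $\tilde d\simeq d$ that is constant on each $B^j$. Put
$$\theta=\chi(\tilde d)\min\big(e^{c/\tilde d},Me^{-c/\tilde d}\big),$$
where $\chi$ has small support and equals one near $0$. Then $\theta$ is constant on each $B^j$ and vanishes to infinite order at $\partial D$. Testing with $\theta^2\bar v$ gives
$$\mathfrak b(\theta v)=\int|\nabla\theta|^2|v|^2\le Cc^2\int d^{-4}|\theta v|^2+C\|v\|_2^2 .$$
For small $c$, the first term on the right is absorbed by (7.2). Letting $M\to\infty$ shows that $e^{c/\tilde d}v$ and $e^{c/\tilde d}\nabla v$ lie in $L^2$.

Now $\log(1/\epsilon_j)=o(1/d_j)$. So by (7.3), the functions $u$, $\nabla u$ and $qu$ lie in $e^{-c'/d}L^2(\Omega')$ for some $c'>0$. The extension of $u$ by zero to $D$ is therefore an $H^1$ solution for $q+V$, with $\Delta u\in L^2$, whatever $V$ is.

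*Step 4: conclusion.* Given $g$, Lax–Milgram and (7.2) give exactly one solution $v$ of finite energy with Neumann data $g$. By Step 3, it yields a solution $u$ that vanishes in $D$ and is independent of $V$.

By (7.3) and Step 3, any other $H^1$ solution corresponds to a solution for $\mathfrak b$ of finite energy. It therefore agrees with $u$ on $\Omega'$. The difference is a compactly supported solution for $-\Delta+V$, so it vanishes by unique continuation. ∎

### 7.2 Proof of Theorem 1.3(b)

Put $t=\log|x|\in[-1,1]$ and $k=(n-2)/2$. Let $s_+$ be a smooth increasing diffeomorphism of $[-1,1]$ that is the identity near $\pm1$ and is not odd. Put
$$s_-(t)=-s_+(-t),\qquad\mu_\pm=s_\pm'e^{2ks_\pm},\qquad\gamma_\pm=\mu_\pm e^{-2kt},\qquad q_\pm=\gamma_\pm^{-1/2}\Delta\gamma_\pm^{1/2}.$$
The $\gamma_\pm$ are distinct and equal to one near $\partial\Omega$. So $q_\pm\in C_c^\infty(\Omega)$, and they are distinct by uniqueness for the radial ODE. Their Cauchy data are those of $\operatorname{div}(\gamma_\pm\nabla u)=0$.

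On spherical harmonics of degree $l$, this equation reads $(\mu_\pm u')'=\nu\mu_\pm u$ with $\nu=l(l+n-2)$. Let $u_\pm$ be the solution with $u_\pm(-1)=1$ and $u_\pm'(-1)=0$. A computation shows that $y_\pm=\mu_\pm^{1/2}u_\pm'$ satisfies
$$y_\pm''=(Q_\pm+\nu)y_\pm,\qquad Q_\pm=k^2(s_\pm')^2+(s_\pm')^{1/2}\big((s_\pm')^{-1/2}\big)'',$$
with $y_\pm(-1)=0$ and $y_\pm'(-1)=\nu e^{-k}$.

Since $Q_-(t)=Q_+(-t)$, the Wronskian of $y_+(t)$ and $y_-(-t)$ is constant. For $l\ge1$ this gives $y_+(1)=y_-(1)$, and hence $u_+'(1)=u_-'(1)>0$. For $l=0$, both solutions are constant. So in every degree, the trace on the inner sphere is related to the flux through the outer sphere in the same way for $q_+$ and $q_-$. The two Cauchy data sets therefore coincide. ∎
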